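\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\MOn}{\overline{M}_{0,n}}
\newcommand{\git}{\mathbin{/\!\!/}}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathbf d}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Chow and Hilbert quotients via polyhedra]{Chow and Hilbert
quotients via polyhedra: a short proof of a theorem of Gibney and Maclagan}
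\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gibney and Maclagan found equations for the Chow and Hilbert quotients
of a projective scheme by a torus. They realized these schemes as GIT
quotients, and recovered the GIT quotients of the original scheme by
varying the linearization. We give a short proof of their theorem,
using only lattice points of polyhedra and the affine charts of
$\Proj$. As an application we shorten the derivation of their equations
for $\MOn$.
\end{abstract}

\maketitle

\section{Introduction}

A projective scheme $X \subseteq \mathbb P^m$ with an action of a torus
$T^d$ has many quotients. Geometric invariant theory (GIT) produces one
for each linearization. The Chow and Hilbert quotients involve no such
choice: they are the closures of the family of general orbit closures
in a Chow variety or a Hilbert scheme (see \cite{KSZ},
\cite{Kapranov}). This definition, however, supplies no equations.
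Gibney and Maclagan \cite{GM} found equations in the Cox ring of a
toric variety, and used them to place all of these quotients in a
single GIT problem.

The purpose of this paper is to give an elementary proof of their
theorem. The same argument applies to the moduli space $\MOn$ of stable
pointed rational curves.

To state the results, write $X \git^{\star} T^d$ for either the Chow or
the Hilbert quotient, and $X_{\Sigma^\star}$ for the normalization of
the toric variety $\mathbb P^m \git^\star T^d$. Let
$X \git_n^\star T^d$ be the strict transform of $X \git^\star T^d$ in
$X_{\Sigma^\star}$. The coordinates of $\mathbb P^m$ determine vectors
$\dd_0,\dots,\dd_m$ in the lattice of $\Sigma^\star$, the Gale dual of
the weights of the action. We assume that $m>d$, and that no component
of $X$, irreducible or embedded, lies in a coordinate hyperplane. The
following is \cite[Theorem 1.1]{GM}, with the hypotheses spelled out.

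\begin{theorem}\label{t:main}
Let $X \subseteq \mathbb P^m$ be a $T^d$-invariant subscheme with ideal
$\langle f_1,\dots,f_g\rangle$. Let $X_\Sigma \subseteq X_{\Sigma^\star}$
be an open toric subvariety containing $X \git_n^\star T^d$, with Cox
ring $S=\K[y_1,\dots,y_r]$, and set $H=\Hom(\Cl(X_\Sigma),\K^\times)$.
\begin{enumerate}
\item {\bf (Equations)} The ideal $I\subseteq S$ of
$X \git_n^\star T^d$ is computed by homogenizing $f_1,\dots,f_g$ for
the $\Cl(X_\Sigma)$-grading and saturating by $y_1\cdots y_r$.

\item {\bf (GIT)} There is an explicit cone
$\G\subseteq\Cl(X_\Sigma)\otimes\mathbb R$, nonzero if $\dim X>d$, such
that
$$X \git_n^\star T^d \cong Z(I)\git_\alpha H
\quad\text{for all rational } \alpha\in\relint(\G).$$

\item {\bf (VGIT)} Suppose that each nonzero $\dd_i$ spans a ray of
$\Sigma$. Then $\G\ne\{0\}$, and for each character $\beta$ there is an
$\alpha$ with $Z(I)\git_\alpha H\cong X\git_\beta T^d$. If $\Sigma$ has
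any further ray, then $\alpha$ can be chosen outside $\G$.
\end{enumerate}
This gives equations for each of these quotients in a projective space.
\end{theorem}

The detailed statements in \cite{GM} are Theorem 3.2, Proposition 4.3
and Theorem 4.6 (we use the numbering of the arXiv version), and we
recover all three. They assume more than we do: the second takes
$\Cl(X_\Sigma)$ to be torsion-free, and the third takes the $\dd_i$ to
be distinct ray generators of $\Sigma$. The summary in
\cite[Theorem 1.1]{GM} omits the conditions appearing in parts (2) and
(3). Examples~\ref{e:conic} and~\ref{e:cubic} show that it is false
without them.

For the application, a \emph{split} is a partition of $\{1,\dots,n\}$
into two sets of size at least two. We write $s\vdash ij|kl$ if the
split $s$ separates $i,j$ from $k,l$. Splits index the rays of the fan
$\Delta$ of phylogenetic trees. The following is \cite[Theorem 1.2]{GM}.

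\begin{theorem}\label{t:M0n}
For $n\ge4$ there is a closed embedding $\MOn\subseteq X_\Delta$, and
$\Cl(X_\Delta)\cong\Pic(\MOn)$.
\begin{enumerate}
\item {\bf (Equations)} The ideal $I$ of $\MOn$ in the Cox ring of
$X_\Delta$ is the saturation, by the product of the variables, of
$$\Big\langle \prod_{s\vdash ij|kl}y_s-\prod_{s\vdash ik|jl}y_s
+\prod_{s\vdash il|jk}y_s \;:\; i<j<k<l\Big\rangle .$$
\item {\bf (GIT)} The cone $\G$ is full-dimensional, and
$\MOn\cong Z(I)\git_\alpha H$ for all rational $\alpha$ in its interior.
\item {\bf (VGIT)} Every $G(2,n)\git_\beta T^{n-1}$ is of the form
$Z(I)\git_\alpha H$.
\end{enumerate}
\end{theorem}

In \cite{GM} the GIT construction rests on the chamber complex, on
Tevelev's tropical criterion for a closure to meet a torus orbit, on
toric resolution of singularities and, for $\G\neq\{0\}$, on the
balancing condition. None of these is used here. We exhibit
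$X\git_n^\star T^d$ as a dense open subscheme of $Z(I)\git_\alpha H$,
and equality follows because it is proper. Variation of GIT is proved
in \cite{GM} by computing the kernel of a ring homomorphism. Here the
key point is that $Z(I)\git_\alpha H$ and $X\git_\beta T^d$ are two
instances of one construction, whose output depends only on a
polyhedron. To pass from one to the other, we add redundant
inequalities.

Several ingredients are known. Our proof of part (1) condenses that of
\cite{GM}, and rests on Cox's description of affine charts \cite{Cox}.
The transfer of an ideal between two polynomial rings through a common
torus also appears in work of B\"aker, Hausen and Keicher
\cite[Construction 3.1]{BHK}. For $X=\mathbb P^m$ the polyhedral
description of GIT quotients goes back to \cite{KSZ}; see also
\cite[Section 3.1]{CM}. The positivity property of an ample class that
begins the proof of Theorem~\ref{t:GIT} is noted in the proof of
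\cite[Proposition 2.3]{GMnef}, where it is combined with regular
subdivisions. The embedding $\MOn\subseteq X_\Delta$ is due to Tevelev
\cite[Theorem 5.5]{Tevelev}, and cross-ratio maps are used to study
such compactifications in \cite{HKT}.

The paper is organized as follows. Section~\ref{s:tools} contains two
lemmas. The equations are derived in Section~\ref{s:equations}, and the
proof of Theorem~\ref{t:main} is completed in Section~\ref{s:GIT}.
Section~\ref{s:M0n} treats $\MOn$. No result of \cite{GM} is used in
the proofs.

\section{Toric tools}\label{s:tools}

We work over an algebraically closed field $\K$, and take all closures
scheme-theoretically. Let $M$ and $N$ be dual lattices. Fix a closed
subscheme $Y$ of the torus $\mathbb T=\Spec\K[M]$, with ideal $J$ and
coordinate ring $B=\K[M]/J$.

\subsection{Quotients from polyhedra}\label{ss:polyhedra}

Let $\vv_1,\dots,\vv_r\in N$ be any list of vectors spanning
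$N_{\mathbb R}$. We regard $M$ as a sublattice of $\mathbb Z^r$ via
$u\mapsto(\langle u,\vv_j\rangle)_j$, so that $\K[M]$ is a subring of
$L=\K[y_1^{\pm1},\dots,y_r^{\pm1}]$. Set
$$S=\K[y_1,\dots,y_r],\qquad I=JL\cap S,\qquad \Lambda=\mathbb Z^r/M .$$
Give $y^a$ the degree $[a]\in\Lambda$. Then $L_{[a]}=y^a\K[M]$, and so
\begin{equation}\label{e:graded}
(JL)_{[a]}=y^aJ .
\end{equation}
The group $H=\Hom(\Lambda,\K^\times)$ acts on $Z(I)=\Spec S/I$, and for
$\alpha\in\Lambda$ the GIT quotient is
$$Z(I)\git_\alpha H=\Proj\bigoplus_{k\ge0}(S/I)_{k\alpha}.$$
This does not change when $\alpha$ is replaced by a positive multiple,
so it is defined for $\alpha\in\Lambda\otimes\mathbb Q$.

For a rational polyhedron $P\subseteq M_{\mathbb R}$, let
$B(P)\subseteq B$ be the span of the characters $\chi^u$ with
$u\in P\cap M$, and put
$$Y_P=\Proj\big(\K\oplus B(P)\oplus B(2P)\oplus\cdots\big).$$
This scheme depends on $Y$ and $P$, but not on the list of vectors.

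\begin{lemma}\label{l:polyhedron}
For $a\in\mathbb Q^r$ let
$P_a=\{u\in M_{\mathbb R}:\langle u,\vv_j\rangle\ge-a_j\text{ for all }j\}$.
Then $Z(I)\git_{[a]}H\cong Y_{P_a}$.
\end{lemma}

\begin{proof}
Scaling $a$ changes neither side, so let $a\in\mathbb Z^r$. For $k\ge1$
the monomials in $S_{[ka]}$ are the $y^{ka}\chi^u$ with
$u\in kP_a\cap M$. By \eqref{e:graded}, division by $y^{ka}$ therefore
identifies $(S/I)_{[ka]}$ with $B(kP_a)$. These identifications respect
products, and $\Proj$ depends only on the positive degrees.
\end{proof}

\subsection{Closures in toric varieties}\label{ss:closures}

Now let $\Sigma$ be a fan in $N_{\mathbb R}$. Assume that the $\vv_j$
are nonzero and that every ray of $\Sigma$ contains one of them. The
main case is that the $\vv_j$ are the primitive ray generators; then
$S$ is the Cox ring and $\Lambda=\Cl(X_\Sigma)$. As usual, speaking of
this Cox ring presupposes that the rays span $N_{\mathbb R}$, but see
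Remark~\ref{r:extra}.

For $\sigma\in\Sigma$ set $y_\sigma=\prod_{\vv_j\notin\sigma}y_j$.
Since $\sigma$ is generated by the $\vv_j$ that it contains,
$(S_{y_\sigma})_0=\K[\sigma^\vee\cap M]$ is the coordinate ring of the
chart $U_\sigma$. A homogeneous ideal $I'\subseteq S$ defines the
subscheme of $X_\Sigma$ whose ideal on $U_\sigma$ is
$(I'S_{y_\sigma})_0$. The \emph{ideal of} a subscheme is the largest
homogeneous ideal defining it.

\begin{lemma}\label{l:closure}
The ideal of the closure $\overline Y\subseteq X_\Sigma$ is $I$. In
particular
$\overline Y\cap U_\sigma=\Spec\big((S/I)_{y_\sigma}\big)_0$.
\end{lemma}

\begin{proof}
We have $IS_{y_\sigma}=JL\cap S_{y_\sigma}$. Its degree zero part is
$J\cap\K[\sigma^\vee\cap M]$, which is the ideal of $\overline Y$ on
$U_\sigma$. If $I'$ also defines $\overline Y$ and $f\in I'_{[a]}$, then
$y^{-a}f\in(I'L)_0=J$, so $f\in I$.
\end{proof}

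\section{Equations for the quotients}\label{s:equations}

\subsection{The Chow and Hilbert quotients}\label{ss:setup}

The action of $T^d\subseteq T^m$ on $\mathbb P^m$ is recorded by an
integer $(d+1)\times(m+1)$ matrix $A$ of rank $d+1$ whose rational row
space contains $(1,\dots,1)$. The rings
$\widetilde S=\K[x_0,\dots,x_m]$ and
$\widetilde L=\K[x_0^{\pm1},\dots,x_m^{\pm1}]$ are graded by
$\deg x^b=Ab$, and $I(X)=\langle f_1,\dots,f_g\rangle$ is homogeneous.

Take $M=\ker_{\mathbb Z}A$, so that $\mathbb T=T^m/T^d$, and let
$\dd_i\in N$ be the $i$th coordinate function on $M$. The $\dd_i$
generate $N$ and sum to zero. Take $Y=(X\cap T^m)/T^d$, whose ideal is
$J=(I(X)\widetilde L)_0$. Every homogeneous element of $\widetilde L$
is a monomial times an element of degree zero, and by assumption no
$x_i$ is a zerodivisor modulo $I(X)$. Hence
\begin{equation}\label{e:IX}
I(X)\widetilde L=J\widetilde L
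\qquad\text{and}\qquad
I(X)=J\widetilde L\cap\widetilde S .
\end{equation}
In other words, \emph{$(\widetilde S,I(X))$ is the pair $(S,I)$ of
Section~\ref{ss:polyhedra} for the list $\dd_0,\dots,\dd_m$.}

The quotient $\mathbb P^m\git^\star T^d$ is a projective, possibly
nonnormal, toric variety with torus $\mathbb T$ \cite{KSZ}, and
$X\git^\star T^d$ is by definition the closure of $Y$ in it. Its strict
transform $X\git_n^\star T^d$ is the closure $\overline Y$ of $Y$ in the
normalization $X_{\Sigma^\star}$. Since $X_{\Sigma^\star}$ is
projective, $\Sigma^\star$ is the inner normal fan of a lattice polytope
$Q$. This is the only property of $\Sigma^\star$ needed for the
statements about $\overline Y$ below, so they hold for the normal fan of
any full-dimensional lattice polytope.

From now on $\Sigma$ is a subfan of $\Sigma^\star$ with
$\overline Y\subseteq X_\Sigma$, and the $\vv_j$ are as in
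Section~\ref{ss:closures}.

\subsection{The equations}

Write $\vv_j=\sum_iV_{ij}\dd_i$ with $V_{ij}\in\mathbb Z$, and define
$\nu\colon\widetilde L\to L$ by $\nu(x_i)=\prod_jy_j^{V_{ij}}$. Let
$\tilde f_i\in S$ be any Laurent monomial multiple of $\nu(f_i)$ that is
a polynomial.

\begin{theorem}\label{t:equations}
The ideal of $X\git_n^\star T^d$ in $S$ is
$$I=\big(\langle\tilde f_1,\dots,\tilde f_g\rangle:(y_1\cdots y_r)^\infty\big).$$
If $X\git^\star T^d$ is irreducible and normal, then it is isomorphic to
$X\git_n^\star T^d$.
\end{theorem}

\begin{proof}
For $u\in M$ we have $\nu(x^u)=\prod_jy_j^{\langle u,\vv_j\rangle}$, so
$\nu$ is the identity on $\K[M]$. By \eqref{e:IX} the $\tilde f_i$ thus
generate $JL$. Contracting to $S$ gives the stated saturation, and
Lemma~\ref{l:closure} applies. In the normal case,
$\overline Y\to X\git^\star T^d$ is a finite birational morphism of
integral schemes with normal target, and so is an isomorphism.
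\end{proof}

\begin{remark}
If the list $\vv_1,\dots,\vv_r$ begins with $\dd_0,\dots,\dd_m$, we may
take $V=(\mathrm{Id}\mid C^T)$. For homogeneous $f$, the element
$\nu(f)$ is then $\Lambda$-homogeneous, and specializes to
$f(y_1,\dots,y_{m+1})$ when the other variables are set to one. This is
the homogenization in Theorem~\ref{t:main}. The saturation is a
Gr\"obner basis computation.
\end{remark}

\begin{remark}
In \cite{GM} the scheme $X\git_n^\star T^d$ is called the pullback of
$X\git^\star T^d$, and is identified with $\overline Y$ in the course of
the proofs. Nothing is lost by using $\overline Y$. The full preimage
meets $\mathbb T$ in $Y$, so if it is defined by an ideal saturated with
respect to $y_1\cdots y_r$, then that ideal is $I$ and the preimage is
$\overline Y$.
\end{remark}

\section{GIT constructions of the quotients}\label{s:GIT}

\subsection{The GIT construction}

As in \cite{GM}, set
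$$\G=\bigcap_{\sigma\in\Sigma}\pos(\deg y_j:\vv_j\notin\sigma)
\ \subseteq\ \Lambda\otimes\mathbb R .$$

\begin{theorem}\label{t:GIT}
For rational $\alpha\in\relint(\G)$ we have
$X\git_n^\star T^d\cong Z(I)\git_\alpha H$. If $\dim X>d$, then
$\G\ne\{0\}$.
\end{theorem}

\begin{proof}
Let $a_j=-\min_{u\in Q}\langle u,\vv_j\rangle$. For $\sigma\in\Sigma$,
choose a rational point $u_\sigma$ in the relative interior of the face
of $Q$ with normal cone $\sigma$. Then
$a_j+\langle u_\sigma,\vv_j\rangle\ge0$, with equality exactly when
$\vv_j\in\sigma$. Thus, for every $\sigma$, the class
$[a]=[a+u_\sigma]$ is a combination of all the $\deg y_j$ with
$\vv_j\notin\sigma$, with \emph{positive} rational coefficients. In
particular $[a]\in\G$, so $\alpha-\epsilon[a]\in\G$ for small rational
$\epsilon>0$. Adding back $\epsilon[a]$ shows that $\alpha$ is such a
positive combination too. After scaling $\alpha$, we obtain monomials
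$h_\sigma\in S_\alpha$ involving exactly the same variables as
$y_\sigma$.

Let $W=Z(I)\git_\alpha H$, and let $W_\sigma\subseteq W$ be the chart
$h_\sigma\neq0$. By Lemma~\ref{l:closure},
$$W_\sigma=\Spec\big((S/I)_{h_\sigma}\big)_0
=\Spec\big((S/I)_{y_\sigma}\big)_0=\overline Y\cap U_\sigma .$$
The monomial $h_\sigma h_\tau$ involves the same variables as
$h_{\sigma\cap\tau}$, so $W_\sigma\cap W_\tau=W_{\sigma\cap\tau}$. On
both sides the restriction maps are inclusions of subrings of $B$. The
charts therefore glue to an open immersion $\overline Y\to W$. Its image
is closed because $\overline Y$ is proper. It is dense because the
monomial $h_{\{0\}}$ is a nonzerodivisor in $S/I\subseteq L/JL$. Hence
$\overline Y=W$.

If $\G=\{0\}$, we may take $\alpha=0$. Then
$\overline Y=\Spec(S/I)_0$ is both affine and proper, so
$\dim X-d=\dim Y=0$.
\end{proof}

\begin{remark}
If $Y$ is finite, then $\overline Y=Y$, and the theorem also applies to
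the fan $\{0\}$ with the same list of vectors. The resulting cone is
spanned by all the $\deg y_j$. So in every case some nonzero cone has
the property in Theorem~\ref{t:main}(2), unless
$\Lambda\otimes\mathbb R=0$.
\end{remark}

\subsection{Variation of GIT}

By definition,
$X\git_\beta T^d=\Proj\bigoplus_k(\widetilde S/I(X))_{k\beta}$. Let
$\beta=Ab$ with $b\in\mathbb Q_{\ge0}^{m+1}$, and set
$$P=\{u\in M_{\mathbb R}:\langle u,\dd_i\rangle\ge-b_i\text{ for all }i\}.$$
This contains $0$, and is bounded because the $\dd_i$ span
$N_{\mathbb R}$ and sum to zero.

\begin{theorem}\label{t:VGIT}
Suppose that each nonzero $\dd_i$ is a positive multiple of some
$\vv_j$. Choose rational numbers
$a_j\ge-\min_{u\in P}\langle u,\vv_j\rangle$, with equality whenever
some $\dd_i$ is a positive multiple of $\vv_j$. Then
$$Z(I)\git_{[a]}H\cong X\git_\beta T^d .$$
If the inequality is strict for some $j$ with $\vv_j$ in a cone of
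$\Sigma$, then $[a]\notin\G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:polyhedron} the left side is $Y_{P_a}$. By the same
lemma and \eqref{e:IX}, the right side is $Y_P$. So it is enough to see
that $P_a=P$. The choice of $a$ gives $P\subseteq P_a$. Conversely, if
$u\in P_a$ and $\dd_i$ is zero or a positive multiple of some $\vv_j$,
then $\langle u,\dd_i\rangle\ge\min_P\langle\,\cdot\,,\dd_i\rangle\ge-b_i$.
Thus $u\in P$.

The nonnegative representatives of $[a]$ are the vectors $a+u$ with
$u\in P_a=P$. If the $j$th inequality is strict, all of them have
positive $j$th entry. Hence
$[a]\notin\pos(\deg y_i:\vv_i\notin\sigma)$ for any $\sigma$ containing
$\vv_j$.
\end{proof}

The isomorphism holds for any $a$ with $P_a=P$. The classes
$(\beta,\gamma)$ of \cite[Theorem 4.6]{GM} correspond to
$a=(b,\gamma+Cb)$, and the bounds on $\gamma$ given there say exactly
that $P_a=P$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
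Parts (1) and (2) are Theorems~\ref{t:equations} and~\ref{t:GIT}. Under
the hypothesis of (3), no $u\in M_{\mathbb R}$ is positive on every
$\vv_j$, because $\sum\dd_i=0$. So the monomial $h_{\{0\}}$ cannot have
degree zero, and $\G\neq\{0\}$. For $\beta$ as above, the rest of (3)
is Theorem~\ref{t:VGIT}. For any other $\beta$ the quotient
$X\git_\beta T^d$ is empty, and we take $a=(-1,\dots,-1)$, for which
$P_a=\emptyset$ and $[a]\notin\G$.

For the projective equations, fix $\alpha\in\Lambda$ and let
$E_k=(S/I)_{k\alpha}$. The algebra $\bigoplus E_k$ is finitely generated
by Gordan's lemma, and $E_0\subseteq H^0(\overline Y,\mathcal O)$ is
finite-dimensional. After scaling $\alpha$, we thus have $E_k=(E_1)^k$
for $k\ge1$, with $E_1$ spanned by finitely many monomials
$w_0,\dots,w_p$. These embed $Z(I)\git_\alpha H$ in $\mathbb P^p$. The
image is cut out by the forms $F$ with $F(w_0,\dots,w_p)\in I$, which
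are computed by elimination.
\end{proof}

\subsection{The hypotheses}

We check that the conditions in Theorem~\ref{t:main} cannot be dropped.

\begin{example}\label{e:conic}
Let $A=\left(\begin{smallmatrix}1&1&1\\0&1&2\end{smallmatrix}\right)$,
so that $X_{\Sigma^\star}=\mathbb P^1$. If $X$ is the conic
$x_0x_2=x_1^2$, then $Y$ is a point and we may take
$X_\Sigma=\mathbb A^1$. The class group is zero, so it contains no
nonzero cone. If instead $X=\mathbb P^2$, then $X_\Sigma=\mathbb P^1$
and $\G=\mathbb R_{\ge0}$. Every $\alpha\notin\G$ gives the empty
quotient.
\end{example}

\begin{example}\label{e:cubic}
Let $T^3$ act on the space $\mathbb P^5$ of matrices
$\left(\begin{smallmatrix}x_0&x_1&x_2\\x_3&x_4&x_5\end{smallmatrix}\right)$
by scaling rows and columns. Then $\mathbb T$ is the torus of the plane
with homogeneous coordinates $t_i=x_i/x_{i+3}$, and $\dd_{i+3}=-\dd_i$.
For the Chow quotient, $\Sigma^\star$ is the secondary fan \cite{KSZ},
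whose rays here are the six $\dd_i$. So $X_{\Sigma^\star}$ is the
blowup of the plane at its three coordinate points.

Let $F(t)=0$ be a smooth cubic missing these points, and let $X$ be the
closure of the hypersurface it defines in $T^5$. We may take for
$X_\Sigma$ the plane minus the three points. Then
$I=\langle F\rangle$, and $Z(I)\git_\alpha H$ is the cubic, a point, or
empty. For $\beta=\deg(x_0x_4)$, the monomials of degree $k\beta$ are
products of $x_0x_4$ and $x_1x_3$. Their ratio $t_0/t_1$ is nonconstant
on $Y$, so $X\git_\beta T^3=\mathbb P^1$, which is not on this list.
\end{example}

\begin{remark}\label{r:extra}
The proofs allow more vectors $\vv_j$ than there are rays. Appending the
nonzero $\dd_i$ to the list costs at most $m+1$ new variables. With this
larger ring $S$, Theorems~\ref{t:equations}, \ref{t:GIT} and
\ref{t:VGIT} apply to \emph{every} $X_\Sigma$ containing $\overline Y$,
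even when the rays of $\Sigma$ do not span $N_{\mathbb R}$.
\end{remark}

\section{Equations for $\MOn$}\label{s:M0n}

Let $X=G(2,n)$, with $\deg x_{ij}=\mathbf e_i+\mathbf e_j$, so that
$Y=M_{0,n}$ (see \cite{Kapranov}). The ideal $I(X)$ is generated by the
polynomials $p_q=x_{ij}x_{kl}-x_{ik}x_{jl}+x_{il}x_{jk}$, one for each
four-element set $q=\{i<j<k<l\}$. Since any polytope can serve as $Q$,
there is no need to compare $\Delta$ with the fans of the Chow and
Hilbert quotients, as is done in \cite{GM}. We take
$Q=\sum_qQ_q$, where $Q_q$ is the Newton triangle of $p_q$, translated
to a lattice triangle in $M_{\mathbb R}$.

The edge vectors of the $Q_q$ generate $M$. Indeed, modulo these vectors
each $\mathbf e_{ij}$ is an integer combination of
$\mathbf e_{12},\dots,\mathbf e_{1n},\mathbf e_{23}$, whose images under
$A$ are independent. In particular $Q$ is full-dimensional.

For each split $s$, choose one of its two parts and let $\vv_s$ be the
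sum of the $\dd_{ij}$ over pairs in that part. The choice does not
matter, because $\sum_j\dd_{ij}=0$ for each $i$. Counting pairs gives
the following rule.
\begin{itemize}
\item[$(*)$] If $s\vdash ij|kl$, then $\vv_s$ is larger by one at the
vertex $x_{ij}x_{kl}$ of $Q_q$ than at the other two vertices. If $s$
does not divide $q$ into two pairs, then $\vv_s$ is constant on $Q_q$.
\end{itemize}
The fan $\Delta$ has one cone for each tree with leaves $1,\dots,n$ and
no vertex of degree two. This cone is spanned by the $\vv_s$ for the
splits $s$ given by the internal edges of the tree. By $(*)$ the
$\vv_s$ are primitive.

We use three classical facts.
\begin{itemize}
\item[(a)] The fan $\Delta$ is simplicial, and $w\in N_{\mathbb R}$ lies
in its support exactly when the minimum of $w$ on each $Q_q$ is attained
at two or more vertices \cite[Section 4]{SS}. A tree is determined by
the pairings $ij|kl$ that its splits induce \cite[Chapter 6]{SempleSteel}.
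\item[(b)] The variety $\MOn$ is smooth, and the cross-ratio maps give a
closed embedding $\MOn\to\prod_q\mathbb P^1$ \cite{GHP}.
\item[(c)] The group $\Pic(\MOn)$ is free, and is presented by the
boundary classes $\delta_s$ and the relations
$\sum_{s\vdash ij|kl}\delta_s=\sum_{s\vdash ik|jl}\delta_s$ \cite{Keel}.
\end{itemize}

\begin{proposition}\label{p:Delta}
The fan $\Delta$ is a subfan of the normal fan of $Q$. The closure
$\overline Y$ of $M_{0,n}$ in the toric variety $X_Q$ is $\MOn$, and it
lies in $X_\Delta$.
\end{proposition}

\begin{proof}
Two vectors lie in the same relatively open normal cone of $Q$ exactly
when they are minimized on the same face of every $Q_q$. For a vector in
the relative interior of the cone of a tree, $(*)$ shows that this face
is the edge opposite $x_{ij}x_{kl}$ if the tree induces $ij|kl$, and is
all of $Q_q$ if the tree induces no pairing of $q$. By (a), $\Delta$
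therefore consists of exactly those normal cones for which none of these
faces is a vertex.

The terms of the $p_q$ define a toric morphism
$X_Q\to\prod_q\mathbb P^2$. It is finite, since
$\mathcal O(1,\dots,1)$ pulls back to the ample bundle of $Q$. On $Y$
its $q$th component is the cross-ratio map to the line
$z_0-z_1+z_2=0$. By (b) it restricts to a finite birational morphism
$\overline Y\to\MOn$, which is an isomorphism as $\MOn$ is smooth. The
orbit of a cone outside $\Delta$ maps to a coordinate point in some
factor. The line contains no such point, so
$\overline Y\subseteq X_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:M0n}]
By Proposition~\ref{p:Delta}, Theorems~\ref{t:equations}, \ref{t:GIT}
and \ref{t:VGIT} apply to $\overline Y=\MOn$ and $\Sigma=\Delta$. By
$(*)$, the polynomial $\nu(p_q)$ is a monomial multiple of the trinomial
in (1). Also by $(*)$, the edge vectors generating $M$ map to the
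relations in (c), so $\Cl(X_\Delta)\cong\Pic(\MOn)$. Since $\Delta$ is
simplicial, each cone $\pos(\deg y_s:\vv_s\notin\sigma)$ is
full-dimensional. The class $[a]$ in the proof of Theorem~\ref{t:GIT} is
interior to all of them, which gives (2). Finally, $\dd_{ij}=\vv_s$ for
the split $s$ with part $\{i,j\}$, so (3) follows as in
Theorem~\ref{t:main}.
\end{proof}

\end{document}
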